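\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, xcolor, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\simplex}{\triangle}
\DeclareMathOperator{\conv}{conv}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
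\newcommand{\para}[1]{\medskip\noindent\underline{#1}}

\title[Simple interval hypergraphic polytopes]{Simple interval hypergraphic polytopes, \\ one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A collection of intervals of~$[n]$ defines a Minkowski sum of faces of the standard simplex, called an interval hypergraphic polytope.
Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki determined when this polytope is simple.
We give a short proof of their theorem.
It rests on an elementary criterion, valid for all hypergraphs, which compares the neighborhood of a node with the connected components left by its deletion.
As a byproduct, we show that the simplicity of an arbitrary hypergraphic polytope can be decided in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\para{Hypergraphic polytopes.}
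A \defn{hypergraph}~$\HH$ on~$[n]$ is a set of non-empty subsets of~$[n]$, its \defn{hyperedges}.
Its \defn{hypergraphic polytope} is $\simplex_\HH := \sum_{H \in \HH} \conv\{\ee_h \mid h \in H\}$, where~$\ee_1, \dots, \ee_n$ is the standard basis of~$\R^n$.
We ask when~$\simplex_\HH$ is \defn{simple}, that is, when each of its vertices lies on exactly~$\dim \simplex_\HH$ edges.
This always holds for building sets~\cite{FeichtnerSturmfels, Postnikov}, and it holds for a graph exactly when all its cycles induce cliques~\cite[Rem.~6.2]{Kim}, \cite[Prop.~5.2]{PostnikovReinerWilliams}.
In general, each vertex carries a poset on~$[n]$, and simplicity means that the Hasse diagrams of these posets are forests~\cite{PostnikovReinerWilliams, BenedettiBergeronMachacek} (Section~\ref{subsec:forests}).

\para{Simple interval hypergraphic polytopes.}
An \defn{interval hypergraph}~\cite{BergeronPilaud} is one whose hyperedges are intervals of~$[n]$.
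For those, J.~Bastidas, F.~G\'elinas, V.~Pilaud, G.~Poullot, A.~Sack and E.~Tzanaki found how to read simplicity directly from the hyperedges.

\begin{theoremA}[{\cite[Thm.~3.1]{BGPPST}}]
\label{thm:main}
Let~$\II$ be an interval hypergraph.
Then~$\simplex_\II$ is simple if and only if every pair~$I, J \in \II$ satisfies:
\begin{enumerate}[(i)]
\item if~$I$ and~$J$ intersect and lie in a common hyperedge, then~$I \cup J \in \II$;
\item if~$|I \cap J| \ge 2$ and~$I \cup J \notin \II$, then some hyperedge contains~$I \cap J$ but neither~$I$ nor~$J$.
\end{enumerate}
\end{theoremA}

The only earlier proof that we know is the original one.
For necessity, it builds vertex posets containing two different forbidden subposets.
For sufficiency, it establishes pattern avoidance properties of the vertex posets, selects a sink of a cycle and an arc passing over this sink, and goes through a nested case analysis on the positions of the nodes and intervals involved.

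\para{A criterion for all hypergraphs.}
We look instead at the \emph{first} node of a cycle, in a linear extension of the vertex poset.
This eliminates the posets from the problem before intervals play any role.
Say that two distinct nodes are \defn{adjacent in~$S \subseteq [n]$} if they belong to a common hyperedge contained in~$S$, and \defn{connected in~$S$} if they are joined by a path of such adjacencies.
Let~$N_S(m)$ be the set of nodes adjacent to~$m$ in~$S$.

\begin{propositionA}[Proposition~\ref{prop:criterion}]
\label{prop:criterionIntro}
The polytope~$\simplex_\HH$ is simple if and only if, for all~$m \in S \subseteq [n]$, any two distinct nodes of~$N_S(m)$ which are connected in~$S \ssm \{m\}$ are adjacent in~$N_S(m)$.
\end{propositionA}

Both directions of Theorem~\ref{thm:main} follow quickly (Section~\ref{sec:intervals}).
Conditions~(i) and~(ii) come from the criterion for a single hyperedge~$S$ and for~$S = I \cup J$, respectively.
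Conversely, (ii) moves a path of~$S \ssm \{m\}$ into~$N_S(m)$, and (i) merges this path into one hyperedge.
We need neither forbidden subposets nor any special property of the vertex posets of interval hypergraphs.

Proposition~\ref{prop:criterionIntro} extends the characterization for graphs recalled above (Example~\ref{exm:known}).
Two devices in our proofs are adapted from~\cite[Sects.~3.1 \& 3.2]{BGPPST}: making two nodes consecutive in a permutation to keep them incomparable, and choosing an extremal pair of intervals before applying~(ii).
No result of that paper is used.

\para{Recognizing simple hypergraphic polytopes.}
The complexity of deciding whether~$\simplex_\HH$ is simple was left open in~\cite[Sect.~3.4]{BGPPST}.
The criterion also answers this question (Section~\ref{sec:recognition}, which is not needed for Theorem~\ref{thm:main}).

\begin{corollaryA}[Corollary~\ref{coro:recognition}]
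One can decide whether~$\simplex_\HH$ is simple in time polynomial in~$n$ and~$|\HH|$.
\end{corollaryA}

\section{Simple hypergraphic polytopes}
\label{sec:general}

In this section, $\HH$ is an arbitrary hypergraph on~$[n]$.

\subsection{Permutations and forests}
\label{subsec:forests}

We view a permutation~$\sigma$ of~$[n]$ as a word, to which the terms \emph{first}, \emph{before} and \emph{after} refer.
Let~$D_\sigma$ be the acyclic digraph on~$[n]$ with an arc~$a \to b$ whenever~$a$ is the first node of a hyperedge containing~$b \ne a$.
An arc~$a \to b$ is a \defn{cover} if it is the only directed path from~$a$ to~$b$.
The covers form the \defn{Hasse diagram} of~$D_\sigma$, and each arc can be replaced by a directed path of covers.
The next statement is standard, see~\cite[Prop.~3.5]{PostnikovReinerWilliams} and~\cite[Sect.~3]{BenedettiBergeronMachacek}.
We include the argument for completeness.

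\begin{proposition}
\label{prop:forests}
The polytope~$\simplex_\HH$ is simple if and only if, for every permutation~$\sigma$, the Hasse diagram of~$D_\sigma$ has no undirected cycle.
\end{proposition}

\begin{proof}
A linear functional whose coefficients increase strictly along~$\sigma$ is minimized on each summand at its first node.
It thus selects a vertex of~$\simplex_\HH$, and all vertices arise in this way.
The tangent cone at this vertex is the sum of the tangent cones of the summands, so it is generated by the vectors~$\ee_b - \ee_a$ for the arcs~$a \to b$ of~$D_\sigma$.
A non-negative combination of these generators equal to~$\ee_b - \ee_a$ is a flow from~$a$ to~$b$, which decomposes into directed paths.
Hence the extreme rays, which are the edge directions at the vertex, correspond to the covers.
They are linearly independent exactly when the covers contain no undirected cycle.
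\end{proof}

\subsection{The criterion}
\label{subsec:criterion}

\begin{definition}
A set~$S \subseteq [n]$ is \defn{good} if, for every~$m \in S$, any two distinct nodes of~$N_S(m)$ which are connected in~$S \ssm \{m\}$ are adjacent in~$N_S(m)$.
\end{definition}

\begin{proposition}
\label{prop:criterion}
The polytope~$\simplex_\HH$ is simple if and only if all subsets of~$[n]$ are good.
\end{proposition}

\begin{proof}
Suppose that~$S$ consists of a node~$m$ and all nodes after~$m$ in a permutation~$\sigma$.
A hyperedge lies in~$S$ (resp.~$S \ssm \{m\}$) exactly when its first node does, and a directed path starting in~$S \ssm \{m\}$ stays there.
Therefore:
\begin{enumerate}[(a)]
\item the out-neighbors of~$m$ in~$D_\sigma$ are the nodes of~$N := N_S(m)$;
\item two nodes are connected in~$S \ssm \{m\}$ if and only if they are joined by an undirected path of covers with all its nodes in~$S \ssm \{m\}$.
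\end{enumerate}

Assume that all sets are good, and that the covers of some~$D_\sigma$ contain an undirected cycle.
Let~$m$ be the first node of this cycle, define~$S$ and~$N$ as above, and let~$u, v$ be the two neighbors of~$m$ on the cycle, with~$u$ before~$v$.
By~(a) and~(b), they belong to~$N$ and are connected in~$S \ssm \{m\}$.
So they lie in a hyperedge contained in~$N$, whose first node~$w$ is not~$v$.
The path~$m \to w \to v$ contradicts that~$m \to v$ is a cover.

Conversely, assume that two distinct nodes~$u, v$ of some~$N = N_S(m)$ are connected in~$S \ssm \{m\}$ but not adjacent in~$N$.
Take~$\sigma := X \, m \, Y \, u \, v \, Z$, where the words~$X$, $Y$ and~$Z$ list the sets~$[n] \ssm S$, $S \ssm (N \cup \{m\})$ and~$N \ssm \{u,v\}$.
By~(a), $u$ and~$v$ are the first two out-neighbors of~$m$.
As they are consecutive, the only possible directed path with several arcs from~$m$ to one of them is~$m \to u \to v$.
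But an arc~$u \to v$ would come from a hyperedge contained in~$N$, which is excluded.
So~$m \to u$ and~$m \to v$ are covers, and they close a cycle of covers by~(b).
\end{proof}

\begin{example}
\label{exm:known}
We recover the two families mentioned in the introduction.
\begin{itemize}
\item For a graph, the criterion says that nodes at distance two along a cycle are adjacent. By induction on the length, this means that every cycle induces a clique.
\item In a building set, the union of two intersecting hyperedges is a hyperedge. If~$u, v \in N_S(m)$ are connected in~$S \ssm \{m\}$, they thus lie in a hyperedge~$J \subseteq S \ssm \{m\}$. Its union with a hyperedge of~$S$ through~$m$ and~$u$ is a hyperedge, so that~$J \subseteq N_S(m)$.
\end{itemize}
In contrast, $[4]$ is not good for~$\HH = \{123, 234\}$, since~$N_{[4]}(1) = \{2,3\}$ contains no hyperedge.
\end{example}

\section{Simple interval hypergraphic polytopes}
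\label{sec:intervals}

We now fix an interval hypergraph~$\II$ and prove Theorem~\ref{thm:main}.
By Proposition~\ref{prop:criterion}, we must show that all sets are good if and only if (i) and~(ii) hold.

\subsection{Necessity}

\begin{proof}[Proof of the forward direction of Theorem~\ref{thm:main}]
Assume that all sets are good, and let~$I, J \in \II$ be distinct and intersecting.

For~(i), write~$I \cup J = [u,v]$, and let~$S$ be an inclusion minimal hyperedge containing~$[u,v]$.
If there were~$m \in S \ssm [u,v]$, then~$u$ and~$v$ would belong to~$N_S(m) = S \ssm \{m\}$ and be connected in this set through~$I$ and~$J$.
Some hyperedge inside~$S \ssm \{m\}$ would then contain~$u$ and~$v$, hence~$[u,v]$, against the minimality of~$S$.
So~$I \cup J = S \in \II$.

For~(ii), write~$I \cap J = [u,v]$ with~$u < v$, and assume that~$S := I \cup J \notin \II$.
Then~$I$ and~$J$ are not nested, so~$S$ has one endpoint~$m \in I \ssm J$ and one endpoint~$m' \in J \ssm I$.
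Moreover, $m' \notin N_S(m)$ since~$S \notin \II$.
The nodes~$u$ and~$v$ belong to~$N_S(m)$ thanks to~$I$, and are connected in~$S \ssm \{m\}$ thanks to~$J$.
They thus lie in a hyperedge~$K \subseteq N_S(m)$.
It contains~$[u,v]$, and misses both~$m \in I$ and~$m' \in J$.
\end{proof}

\subsection{Sufficiency}

We first use Condition~(ii) to move a hyperedge into a neighborhood.

\begin{lemma}
\label{lem:move}
Assume that~$\II$ satisfies~(ii).
Let~$I, J \in \II$ be contained in a set~$S$, let~$m \in I \ssm J$, and let~$x, y \in I \cap J$ be distinct.
Then~$x$ and~$y$ are adjacent in~$N_S(m)$.
\end{lemma}

\begin{proof}
Keeping~$S, m, x, y$ fixed, choose such a pair~$(I,J)$ with~$I \cup J$ inclusion minimal.
If~$I \cup J \in \II$, then~$J \subseteq N_S(m)$ and we are done.
Otherwise, $I$ and~$J$ each contain exactly one endpoint of~$I \cup J$, and (ii) gives a hyperedge~$K$ containing~$I \cap J$ but neither~$I$ nor~$J$.
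Being an interval, $K$ lies in~$I \cup J$ and misses both of its endpoints.
Replacing~$I$ by~$K$ if~$m \in K$, and~$J$ by~$K$ if~$m \notin K$, we get a pair with a smaller union, a contradiction.
\end{proof}

\begin{proof}[Proof of the backward direction of Theorem~\ref{thm:main}]
Assume (i) and~(ii), and let~$u < v$ be nodes of~$N := N_S(m)$ connected in~$S \ssm \{m\}$.
For each~$u \le x < v$, a path from~$u$ to~$v$ has to step across the gap between~$x$ and~$x+1$, so some hyperedge inside~$S \ssm \{m\}$ contains~$x$ and~$x+1$.
In particular~$m \notin [u,v]$, and we may assume by symmetry that~$m < u$.
Let~$I \subseteq S$ be a hyperedge containing~$m$ and~$\max N$, so that~$[u,v] \subseteq [m, \max N] \subseteq I$.

For each~$u \le x < v$, Lemma~\ref{lem:move} gives a hyperedge~$J_x \subseteq N$ containing~$x$ and~$x+1$.
As this interval misses~$m$, it lies in~$[m, \max N] \subseteq I$.
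Thus~$J_u, \dots, J_{v-1}$ all lie in the hyperedge~$I$, and each intersects the next.
By repeated application of~(i), their union is a hyperedge.
It contains~$u$ and~$v$ and lies in~$N$.
Hence every set~$S$ is good.
\end{proof}

\section{Recognizing simple hypergraphic polytopes}
\label{sec:recognition}

We return to an arbitrary hypergraph~$\HH$, and observe that few sets have to be tested in Proposition~\ref{prop:criterion}.

\begin{corollary}
\label{coro:recognition}
The polytope~$\simplex_\HH$ is simple if and only if~$[n]$ and all unions of at most three hyperedges are good.
This can be decided in time polynomial in~$n$ and~$|\HH|$.
\end{corollary}

\begin{proof}
Necessity is part of Proposition~\ref{prop:criterion}, so assume that these sets are good.
We claim that two nodes which are adjacent in~$[n]$ and connected in a set~$R$ are adjacent in~$R$.
Otherwise, take a counterexample~$u, v$ at minimal distance~$k \ge 2$ in~$R$.
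Consider a shortest path~$u = x_0, \dots, x_k = v$, hyperedges~$J_i$ with~$\{x_{i-1}, x_i\} \subseteq J_i \subseteq R$, and a hyperedge~$H$ containing~$u$ and~$v$.
\begin{itemize}
\item If~$k = 2$, choose~$H$ so that~$T := H \cup J_1 \cup J_2$ is inclusion minimal. As~$H \not\subseteq R$, there is~$m \in H \ssm (J_1 \cup J_2)$. The nodes~$u, v \in N_T(m)$ are connected in~$T \ssm \{m\}$. Since~$T$ is good, they lie in a hyperedge inside~$T \ssm \{m\}$, against the choice of~$H$.
\item If~$k \ge 3$, then~$x_1 \notin H$, as~$x_1, v$ would otherwise be a closer counterexample. Also, $x_1 \notin J_3 \cup \dots \cup J_k$ since the path is shortest. So~$x_0, x_2 \in N_{[n]}(x_1)$ are connected in~$[n] \ssm \{x_1\}$. Since~$[n]$ is good, they are adjacent in~$[n]$, and form a closer counterexample.
\end{itemize}

Now let~$u, v \in N_S(m)$ be distinct and connected in~$S \ssm \{m\}$.
They are adjacent in~$[n]$ because~$[n]$ is good, hence in~$S \ssm \{m\}$ by the claim.
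So~$S$ contains a hyperedge through~$m$ and~$u$, one through~$m$ and~$v$, and one through~$u$ and~$v$ which misses~$m$.
Their union~$T$ is good, so~$u$ and~$v$ are adjacent in~$N_T(m) \subseteq N_S(m)$.
Thus all sets are good, and~$\simplex_\HH$ is simple.

Finally, there are at most~$|\HH|^3 + 1$ sets~$S$ to test.
For each of them and each~$m \in S$, it suffices to compute~$N_S(m)$, the connected components of~$S \ssm \{m\}$, and the hyperedges contained in~$N_S(m)$.
\end{proof}

\end{document}
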